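# A short proof of the risk bound for penalized projection estimators of Lévy densities

Claude

*Autonomous unpublished manuscript*

**Abstract:** Figueroa-López and Houdré bounded the risk of penalized projection estimators of a Lévy density by means of a Talagrand-type inequality for Poisson processes. An elementary proof of their theorem is given, for all three of their penalties, under the same hypotheses and with no additional dependence in the constants. The random terms attached to a model are gathered into a single vector of Poisson integrals, and its norm is controlled by one application of Mecke's formula. No concentration inequality is quoted.

## 1. Introduction

The jumps of a Lévy process form a Poisson process, so estimating a Lévy density from a continuous record amounts to estimating a Poisson intensity. In the model selection approach of Birgé and Massart [2], one computes a projection estimator on each of several finite-dimensional spaces and chooses among them by a penalized criterion. Reynaud-Bouret [11] carried this out for Poisson processes with a finite reference measure. Figueroa-López and Houdré [5] removed the finiteness assumption, which the small jumps of a Lévy process make unnatural. Their main result, Theorem 4.1 of [5], says that the selected estimator achieves the best trade-off between bias and penalty, up to a constant factor and a remainder of order $1/T$. Related bounds for discretely observed processes are in [4] and [13].

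The proof in [5] rests on the concentration inequality of [11] for suprema of Poisson integrals, an analogue of Talagrand's inequality. Its constants were later improved in [9] by the entropy method, and we know of no earlier proof of the risk bound that avoids a result of this kind. The argument of [5] also uses Bernstein's inequality, once for a cross term and once for the random penalty. The resulting events are intersected in three successive inequalities. A separate argument for each penalty and an integration of the tail then finish the proof.

The proof below uses only the formulas of Campbell and Mecke, and comes from two observations. First, the cross term and the fluctuation of the penalty add up to a single Poisson integral. Once normalized, this integral can be appended to the estimation error as one more coordinate. This leaves one random vector $Z$ per model, whichever penalty is used. Second, Mecke's formula shows that weighting the law of $Z$ by $e^{\lambda|Z|}$ hardly increases the mean of $|Z|^2$. For a single value of $\lambda$, this already bounds the expected overshoot of $|Z|^2$, which is the quantity that enters the risk. There is no entropy estimate, differential inequality or tail integration.

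Several ingredients are borrowed. The initial comparison of the criterion at two models is the usual one [2, 5], and summing expected positive parts over the models is standard (see e.g. [1, 4]). Testing an integration by parts formula against an exponential is a familiar route to concentration, as in Houdré [6] and Chatterjee [3]. The estimate we use for an increment of the Euclidean norm is essentially (2.11) of Houdré, Marchal and Reynaud-Bouret [7]. They combine it with a covariance representation to treat infinitely divisible vectors with independent coordinates. Finally, a bound like our Lemma 4.1 can be deduced from [11]. Our contribution is its direct proof and the reduction of the whole theorem to it.

Section 2 recalls the estimators, Section 3 states the risk bound, and Section 4 contains the proofs.

## 2. Projection estimators and model selection

Let $X$ be a real Lévy process with Lévy measure $\nu$, observed on $[0,T]$, and let $D$ be a Borel subset of $\mathbb R\setminus\{0\}$. The two assumptions below are those of [5].

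**Assumption 1.** On $D$, the measure $\nu$ has a density $s$ with respect to a known measure $\eta$. The function $s$ is positive, bounded and in $L^2(D,\eta)$.

We write $\|\cdot\|$ for the norm of $L^2(D,\eta)$, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. The points $(t,\Delta X(t))$ lying in $[0,T]\times D$ form a Poisson process $\mathcal J$ with mean measure $\mu(dt,dx)=s(x)\,dt\,\eta(dx)$ (Theorem 19.2 of [12]). Functions on $D$ are regarded as functions on $[0,T]\times D$, and for $\mu$-integrable $f$ we set

$$\bar I(f)\equiv\int f\,d\mathcal J-\int f\,d\mu .$$

This variable is centered, with variance $\int f^2d\mu$. Every $f\in L^2(D,\eta)$ is $\mu$-integrable, since $\int|f|\,d\mu\le T\|f\|\,\|s\|$.

Let $\{\mathcal S_m,\ m\in\mathcal M\}$ be subspaces of $L^2(D,\eta)$ of finite dimensions $d_m\ge1$, with orthonormal bases $\{\varphi_{i,m}\}_{i\le d_m}$.

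**Assumption 2.** For some $\Gamma>0$ and $R\ge0$, at most $\Gamma d^R$ models have dimension $d$, for each $d\ge1$.

Put

$$\Phi_m\equiv\sum_{i=1}^{d_m}\varphi_{i,m}^2,\qquad D_m\equiv\|\Phi_m\|_\infty,\qquad \hat V_m\equiv\frac1T\int\Phi_m\,d\mathcal J,\qquad V_m\equiv\mathbb E\hat V_m=\int_D\Phi_m s\,d\eta .$$

By the Cauchy–Schwarz inequality, $\|f\|_\infty\le\sqrt{D_m}\,\|f\|$ for $f\in\mathcal S_m$. Let $s_m^\perp$ be the orthogonal projection of $s$ on $\mathcal S_m$. The *projection estimator* is

$$\hat s_m\equiv\sum_{i=1}^{d_m}\Big(\frac1T\int\varphi_{i,m}\,d\mathcal J\Big)\varphi_{i,m}=s_m^\perp+\frac1T\sum_{i=1}^{d_m}\bar I(\varphi_{i,m})\,\varphi_{i,m}.$$

With $b_m\equiv\|s-s_m^\perp\|^2$ and $\chi_m^2\equiv T^{-2}\sum_i\bar I(\varphi_{i,m})^2$, orthogonality gives

$$\|s-\hat s_m\|^2=b_m+\chi_m^2,\qquad \mathbb E\chi_m^2=\frac{V_m}T,\tag{2.1}$$

$$\|\hat s_m\|^2=\|s\|^2-b_m+\frac2T\bar I(s_m^\perp)+\chi_m^2.\tag{2.2}$$

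Let $\mathcal M_T\equiv\{m\in\mathcal M: D_m\le T\}$, and let $\mathrm{pen}$ be a nonnegative, possibly random, function on $\mathcal M$. The *penalized projection estimator* is $\tilde s_T\equiv\hat s_{\hat m}$, where $\hat m$ is a measurable minimizer of

$$-\|\hat s_m\|^2+\mathrm{pen}(m),\qquad m\in\mathcal M_T.\tag{2.3}$$

## 3. The risk bound and an oracle inequality

The following is Theorem 4.1 of [5], with the leading constant made explicit.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold, and let $c>1$ and $c',c''>0$. Suppose that the penalty satisfies one of the following conditions.*

**(a)** *$\mathrm{pen}(m)\ge c\,D_m\mathcal N/T^2+c'd_m/T$ for all $m$, where $\mathcal N\equiv\mathcal J([0,T]\times D)$, and $\rho\equiv\int_Ds\,d\eta<\infty$.*

**(b)** *$\mathrm{pen}(m)\ge c\,\hat V_m/T$ for all $m$, and both $\beta\equiv\inf_{m\in\mathcal M}V_m/D_m$ and $\phi\equiv\inf_{m\in\mathcal M}D_m/d_m$ are positive.*

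**(c)** *$\mathrm{pen}(m)\ge c\,\hat V_m/T+c'D_m/T+c''d_m/T$ for all $m$.*

*Then, for any $C>\max\{1,1/(c-1)\}$,*

$$\mathbb E\|s-\tilde s_T\|^2\le C\inf_{m\in\mathcal M_T}\Big\{\|s-s_m^\perp\|^2+\mathbb E[\mathrm{pen}(m)]\Big\}+\frac{C'}T.\tag{3.1}$$

*The constant $C'$ depends only on $C,c,\Gamma,R,\|s\|,\|s\|_\infty$, together with $\rho,c'$ in case (a), $\beta,\phi$ in case (b), and $c',c''$ in case (c).*

**Remark 3.2.** The choice $C=c/(c-1)$ gives the statement of [5]. For $c\ge2$, any $C>1$ is allowed, which recovers Remark 4.2 of [5], with the infimum over $\mathcal M_T$. The constant $C'$, given in (4.9), is nondecreasing in $\|s\|$ and $\|s\|_\infty$. This is the uniformity needed for the rates over Besov classes in Section 5 of [5].

When $\mathrm{pen}(m)=c\hat V_m/T$, (2.1) shows that $b_m+\mathbb E[\mathrm{pen}(m)]\le c\,\mathbb E\|s-\hat s_m\|^2$. The oracle inequality of [5] follows.

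**Corollary 3.3.** *In case (b), if $\mathrm{pen}(m)=c\hat V_m/T$, then*

$$\mathbb E\|s-\tilde s_T\|^2\le cC\inf_{m\in\mathcal M_T}\mathbb E\|s-\hat s_m\|^2+\frac{C'}T.$$

## 4. Proofs

### 4.1. Proof of Theorem 3.1

We need one lemma, which is proved in Section 4.2. Write $x_+\equiv\max(x,0)$.

**Lemma 4.1.** *Let $u:D\to\mathbb R^n$ be $\mu$-integrable, and suppose that for some $L>0$,*

$$|u|^2\le L\qquad\text{and}\qquad\int\langle u,z\rangle^2d\mu\le L|z|^2\quad\text{for all }z\in\mathbb R^n.\tag{4.1}$$

*Then $Z\equiv\bar I(u)$ satisfies, for every $0<\tau\le1$,*

$$\mathbb E\big(|Z|^2-\mathbb E|Z|^2-\tau Ln\big)_+\le2Ln\,e^{-\tau^2\sqrt n/100}.$$

**Proof of Theorem 3.1.** Throughout, $k$ ranges over $\mathcal M_T$.

*Step 1: a common form for the penalties.* Splitting the lower bound on the penalty into its mean and its centered part, we have in each case

$$T\,\mathrm{pen}(k)\ge q_k+\frac1T\bar I(g_k),\tag{4.2}$$

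with $g_k$ and $q_k$ as in the table. The last column defines a constant $\kappa\in(0,1]$.

| case | $g_k$ | $q_k$ | $\kappa$ |
|---|---|---|---|
| (a) | $cD_k$ | $c\rho D_k+c'd_k$ | $\min(1,\rho,c')$ |
| (b) | $c\Phi_k$ | $cV_k$ | $\min(1,\beta,\beta\phi)$ |
| (c) | $c\Phi_k$ | $cV_k+c'D_k+c''d_k$ | $\min(1,c',c'')$ |

Since $\Phi_k\le D_k\le T$, each row satisfies

$$0\le g_k\le cT,\qquad cV_k\le\int_Dg_ks\,d\eta\le q_k,\qquad\kappa\max(D_k,d_k)\le q_k.\tag{4.3}$$

From now on, only (4.2) and (4.3) are used about the penalty.

*Step 2: one vector per model.* Fix $m\in\mathcal M_T$, and take $\varepsilon>0$ so small that $a\equiv(1-2\varepsilon)c>1$. Define the deterministic quantities

$$h_k\equiv s_k^\perp-s_m^\perp-\frac{g_k}{2T},\qquad w_k\equiv T(b_k+b_m)+q_k+q_m,$$

$$u_k\equiv\Big(\sqrt{\tfrac aT}\,\varphi_{1,k},\ \dots,\ \sqrt{\tfrac aT}\,\varphi_{d_k,k},\ \frac{h_k}{\sqrt{\varepsilon w_k}}\Big).$$

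The function $u_k$ is $\mu$-integrable, and $Z_k\equiv\bar I(u_k)\in\mathbb R^{d_k+1}$ satisfies

$$|Z_k|^2=aT\chi_k^2+\frac{\bar I(h_k)^2}{\varepsilon w_k}.$$

On the event $\{\hat m=k\}$, the criterion (2.3) is no larger at $k$ than at $m$. Using (2.2) and (4.2), and dropping the term $-T\chi_m^2$, we get

$$Tb_k\le Tb_m+T\,\mathrm{pen}(m)+T\chi_k^2+2\bar I(h_k)-q_k.$$

Add $(a-1)T\chi_k^2$ to both sides, use $2\bar I(h_k)\le\varepsilon w_k+\bar I(h_k)^2/(\varepsilon w_k)$, and move $\varepsilon Tb_k$ to the left. The left side becomes $(1-\varepsilon)Tb_k+(a-1)T\chi_k^2$. Set $\theta\equiv\min(1-\varepsilon,a-1)$. By (2.1), on $\{\hat m=k\}$,

$$\theta T\|s-\tilde s_T\|^2\le(1+\varepsilon)Tb_m+T\,\mathrm{pen}(m)+\varepsilon q_m+\big[\,|Z_k|^2-(1-\varepsilon)q_k\big].\tag{4.4}$$

*Step 3: the hypotheses of the lemma.* By (4.3), each of $D_k$, $D_m$ and $1$ is at most $w_k/\kappa$. Hence

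$$\|h_k\|_\infty\le\big(\sqrt{D_k}+\sqrt{D_m}\big)\|s\|+\frac c2\le(2\|s\|+c)\sqrt{w_k/\kappa}.\tag{4.5}$$

Since $\|s_k^\perp-s_m^\perp\|^2\le2(b_k+b_m)$ and $g_k^2\le cTg_k$, we also have

$$\int h_k^2\,d\mu\le2T\|s\|_\infty\|s_k^\perp-s_m^\perp\|^2+\frac1{2T}\int_Dg_k^2s\,d\eta\le(4\|s\|_\infty+c)\,w_k.\tag{4.6}$$

We claim that every $u_k$ satisfies (4.1) with the same constant

$$L\equiv c\,(1+\|s\|_\infty)+\frac{(2\|s\|+c)^2}{\varepsilon\kappa}+\frac{4\|s\|_\infty+c}{\varepsilon}.$$

Indeed, $|u_k|^2=a\Phi_k/T+h_k^2/(\varepsilon w_k)\le L$, by $\Phi_k\le T$ and (4.5). For $z=(z',z'')\in\mathbb R^{d_k}\times\mathbb R$, orthonormality and (4.6) give

$$\Big(\int\langle u_k,z\rangle^2d\mu\Big)^{1/2}\le\sqrt{c\|s\|_\infty}\;|z'|+\sqrt{(4\|s\|_\infty+c)/\varepsilon}\;|z''|\le\sqrt L\,|z|.$$

*Step 4: summing over the models.* By (2.1), (4.6) and (4.3),

$$\mathbb E|Z_k|^2\le aV_k+L\le(1-2\varepsilon)q_k+L.\tag{4.7}$$

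Let $\tau\equiv\varepsilon\kappa/(2L)\le1$, so that $\tau L(d_k+1)\le\varepsilon\kappa d_k\le\varepsilon q_k$. By (4.7), the bracket in (4.4) is then, for every $k$, at most

$$W\equiv L+\sum_{j\in\mathcal M_T}\big(|Z_j|^2-\mathbb E|Z_j|^2-\tau L(d_j+1)\big)_+.$$

Thus (4.4) holds almost surely with $W$ in place of the bracket. Take expectations, noting that $q_m\le T\,\mathbb E[\mathrm{pen}(m)]$ by (4.2):

$$\mathbb E\|s-\tilde s_T\|^2\le\frac{1+\varepsilon}\theta\big(b_m+\mathbb E[\mathrm{pen}(m)]\big)+\frac{\mathbb EW}{\theta T}.\tag{4.8}$$

By Lemma 4.1 and Assumption 2,

$$\frac{\mathbb EW}\theta\le C'\equiv\frac L\theta\Big(1+4\Gamma\sum_{d=1}^\infty d^{R+1}e^{-\tau^2\sqrt d/100}\Big)<\infty,\tag{4.9}$$

and $C'$ involves neither $m$ nor $T$. As $\varepsilon\downarrow0$, the factor $(1+\varepsilon)/\theta$ tends to $\max\{1,1/(c-1)\}$. It is therefore at most $C$ for some $\varepsilon$ depending only on $c$ and $C$. Taking the infimum over $m$ in (4.8) gives (3.1). $\square$

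### 4.2. Proof of Lemma 4.1

We use two classical identities, valid for any Poisson process $\mathcal J$ with $\sigma$-finite mean measure $\mu$. *Campbell's formula* (Section 3.2 of [8]) states that for bounded, $\mu$-integrable $f$,

$$\mathbb E\exp\Big(\int f\,d\mathcal J\Big)=\exp\Big(\int(e^f-1)\,d\mu\Big)<\infty.$$

*Mecke's formula* (Theorem 4.1 of [10]) states that for measurable $F\ge0$,

$$\mathbb E\int F(y,\mathcal J)\,\mathcal J(dy)=\mathbb E\int F(y,\mathcal J+\delta_y)\,\mu(dy).$$

By linearity, it extends to signed $F$ whenever the right side converges absolutely.

*Proof of Lemma 4.1.* Dividing $u$ by $\sqrt L$, we may assume that $L=1$. Summing (4.1) over an orthonormal basis of $\mathbb R^n$ gives

$$v\equiv\mathbb E|Z|^2=\int|u|^2d\mu\le n.$$

Let $\lambda\equiv\tau/16$ and $G(z)\equiv e^{\lambda|z|}$. Campbell's formula, applied to multiples of $|u|$, shows that $|Z|$ has exponential moments of all orders. Since $u$ is bounded and $\mu$-integrable, all the integrals below converge absolutely.

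We have $|Z|^2G(Z)=\int\langle u,Z\rangle G(Z)\,d(\mathcal J-\mu)$, and adding a point $y$ to $\mathcal J$ changes $Z$ into $Z+u(y)$. Mecke's formula therefore gives

$$\mathbb E\big[|Z|^2G(Z)\big]=\mathbb E\int|u|^2G(Z+u)\,d\mu+\mathbb E\int\langle u,Z\rangle\big(G(Z+u)-G(Z)\big)\,d\mu.\tag{4.10}$$

Since $|u|\le1$, the first term on the right is at most $e^\lambda v\,\mathbb EG(Z)$. For the second, let $z\ne0$. The mean value theorem and the identity $(|z+u|-|z|)(|z+u|+|z|)=2\langle u,z\rangle+|u|^2$ yield

$$|G(z+u)-G(z)|\le\lambda e^\lambda G(z)\,\frac{2|\langle u,z\rangle|+|u|^2}{|z|}.$$

Multiply by $|\langle u,z\rangle|$ and integrate, using (4.1) for the first summand and $|\langle u,z\rangle|\le|z|$ for the second:

$$\int\langle u,z\rangle\big(G(z+u)-G(z)\big)\,d\mu\le\lambda e^\lambda G(z)\,(2|z|+v)\le\lambda e^\lambda G(z)\,(|z|^2+2n).$$

This also holds for $z=0$, where the left side vanishes. Insert the two bounds in (4.10), divide by $e^\lambda$, and use $e^{-\lambda}\ge1-\lambda$:

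$$(1-2\lambda)\,\mathbb E\big[|Z|^2G(Z)\big]\le(v+2\lambda n)\,\mathbb EG(Z).$$

Because $v\le n$ and $\lambda\le1/4$, we have $(v+2\lambda n)/(1-2\lambda)\le v+8\lambda n$. With $A\equiv v+8\lambda n=v+\tau n/2$, it follows that $\mathbb E[(|Z|^2-A)G(Z)]\le0$. Hence

$$\mathbb E\big[(|Z|^2-A)_+G(Z)\big]\le\mathbb E\big[(A-|Z|^2)_+G(Z)\big]\le Ae^{\lambda\sqrt A}.$$

Finally, let $B\equiv v+\tau n$, so that $A\le B\le2n$. On the event $\{|Z|^2>B\}$ we have $G(Z)\ge e^{\lambda\sqrt B}$, and so

$$\mathbb E(|Z|^2-B)_+\le Ae^{-\lambda(\sqrt B-\sqrt A)}\le2n\,e^{-\tau^2\sqrt n/100},$$

where the last step uses $\sqrt B-\sqrt A\ge(B-A)/(2\sqrt{2n})\ge\tau\sqrt n/6$. $\square$
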